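\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem*{rems}{Remarks}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sph}{\mathcal S}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cp}{\CC\mathrm P}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\kit}{\mathrm{kit}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Killing length, category, and\\ $\F$-trivial self-maps of Lie groups}
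\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_\F(X)$ be the semigroup of self-maps of $X$ which annihilate $[A,X]$ for
every $A$ in a collection $\F$, and let $\Sph$, $\M$ and $\s$ be the collections
of spheres, Moore spaces and suspensions. Arkowitz and Strom bounded the
nilpotency of $Z_\F(X)$ by the killing length $\kl_\F(X)$, and bounded this by the
cone length $\cl_\F(X)$. For $\F=\s$ we improve the second bound exponentially:
$$
\kl_\s(X)\le\lceil\log_2(\cl_\s(X)+1)\rceil
\quad\text{and}\quad
\kl_\s(X)\le\lceil\log_2(\cat(X)+1)\rceil .
$$
The first inequality is sharp for every value of the cone length, and no
logarithmic bound holds for $\Sph$ or $\M$. There is no reverse inequality, since
we construct a simply-connected complex of finite type with killing length $2$
and infinite category. Arkowitz and Strom also found finite complexes with
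$Z_\s(X)\ne Z_\M(X)$, and asked for a finite H-complex with
$Z_\s(X)\ne Z_\Sph(X)$. We show that the simple Lie groups $\Spin(4m+2)$,
$m\ge6$, have both properties.

\medskip\noindent
{\bf AMS Classification}\quad 55Q05; 55M30, 55P45, 55Q25

\noindent
{\bf Keywords}\quad Killing length, category, James--Hopf invariant, spinor group
\end{abstract}

\section{Introduction}

Fix a collection $\F$ of spaces. A map $f:X\to Y$ is \emph{$\F$-trivial} if
$f\circ g$ is null-homotopic for every $g:A\to X$ with $A\in\F$. The $\F$-trivial
self-maps of $X$ form a semigroup $Z_\F(X)$, and its nilpotency $t_\F(X)$ measures
how much of $[X,X]$ is invisible to $\F$. The basic cases are the collections
$\Sph$ of spheres, $\M$ of Moore spaces and $\s$ of suspensions. We consider two
questions. (1) How good are the known upper bounds for $t_\F(X)$? (2) Can these
collections give different semigroups when $X$ is a compact Lie group?

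Both questions come from the paper \cite{AS} of Arkowitz and Strom. Their main
theorem \cite[Thm.~3.3]{AS} states that
\begin{equation}\label{eq:AS}
t_\F(X)\le\kl_\F(X)\le\cl_\F(X)
\end{equation}
if $\F$ is closed under suspension, where $\kl_\F$ is the killing length and
$\cl_\F$ is the cone length. The case $\F=\Sph$ is due to Arkowitz, Maruyama and
Stanley \cite{AMS}, and the stable theory to Christensen \cite{Ch}. By separate
arguments, Arkowitz and Strom showed that $t_\s(X)\le\lceil\log_2\cat(X)\rceil$
and bounded $\kl_\s(X)$ logarithmically in terms of dimension and connectivity
\cite[Props.~2.5 and 3.5]{AS}. Their Problem~5 asks how $\kl_\s(X)$ and
$\lceil\log_2\cat(X)\rceil$ are related, and whether finite killing length forces
finite category. Their Problem~6 asks for a finite H-complex with
$Z_\s\ne Z_\Sph$. Later Arkowitz, Stanley and Strom \cite{ASS1,ASS2} extended
these invariants to maps and introduced a variant $\kit_\F$ of killing length. The
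comparisons with cone length and category in \cite[\S4]{ASS2} are again linear.
Maruyama \cite{Ma} computed $t_\Sph$ for several Lie groups of low rank and showed
that it is unbounded on the classical groups. We know of no earlier solution of
either problem.

Here is an outline of the paper. In Section~2 we show that $\kl_\s(X)$ is at most
the rounded-up logarithm of the strong category. This replaces \eqref{eq:AS} by
$$
t_\s(X)\le\kl_\s(X)\le\lceil\log_2(\cl_\s(X)+1)\rceil ,
$$
and it also gives $\kl_\s(X)\le\lceil\log_2(\cat(X)+1)\rceil$
(Theorem~\ref{thrm:log}). In Section~3 we construct a simply-connected space of
killing length $2$ and infinite category (Theorem~\ref{thrm:witt}). We then
realize by finite complexes every pair of values of $\kl_\s\ge2$ and $\cl_\s$ that
the displayed inequality allows (Theorem~\ref{thrm:realize}). These results solve
Problem~5, except that our bound may be too large by one when $\cat(X)$ is one of
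$4,8,16,\dots$. In Section~4 we show that $\kl_\Sph$ and $\kl_\M$ can grow linearly
with the cone length, so the improvement is special to $\s$. In Section~5 we solve
Problem~6 by constructing, for each $m\ge6$, a self-map $f$ of $\Spin(4m+2)$ with
$$
\om f\ne0\qquad\text{and}\qquad\om^3f=0
$$
(Theorem~\ref{thrm:spin}). Section~6 lists what remains open.

We end this section with our conventions, which follow \cite{AS}. Spaces are based
and of the homotopy type of CW complexes. They are connected, except that a
suspension $\s A$ may have $A$ disconnected, so that $S^1\in\s$. We write $\equiv$
for homotopy equivalence and $0$ for the trivial class. Category is unreduced, so
$\cat(*)=1$. For non-contractible $X$, the integer $t_\F(X)$ is the least $t$ such
that all $t$-fold composites in $Z_\F(X)$ vanish, and $t_\F(*)=0$. A map $f$ is
$\s$-trivial exactly when $\om f=0$ \cite[Lem.~2.4]{AS}. The collection $\M$
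consists of the spheres and the spaces $S^j\cup_q e^{j+1}$, $j\ge1$. We denote
real and complex K-theory by $KO$ and $KU$, and any suspension of the Hopf map
$S^3\to S^2$ by $\eta$.

\section{$\s$-killing length and category}

We first recall the invariants to be compared \cite{AS,ASS1,Ga}.

\begin{defn}
Consider cofiber sequences $L_i\to X_i\to X_{i+1}$, $0\le i<m$, in which each
$L_i$ is a wedge of members of $\F$.
\begin{enumerate}
\item[(a)] $\cl_\F(X)$ is the least $m$ for which one can have $X_0\equiv*$ and
$X_m\equiv X$.
\item[(b)] $\kl_\F(X)$ is the least $m$ for which one can have $X_0\equiv X$ and
$X_m\equiv*$.
\item[(c)] $\kit_\F(X)$ is the least $m$ for which one can have $X_0\equiv X$ and
$X_0\to X_m$ null-homotopic.
\end{enumerate}
The \emph{strong category} $\Cat(X)$ is the least $n$ such that $X$ has the
homotopy type of a CW complex which is a union of $n$ contractible subcomplexes.
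\end{defn}

We use three facts due to Ganea \cite{Ga} and Takens \cite{Ta}. Attaching a cone
raises $\Cat$ by at most one, so $\Cat(X)\le\cl_\F(X)+1$. Next,
$\cat(X)\le\Cat(X)\le\cat(X)+1$. Finally, $X$ is a homotopy retract of a space $X'$
with $\Cat(X')=\cat(X)$.

\begin{lem}\label{lem:half}
If $\Cat(X)\le2n$, then there is a cofiber sequence $L\to X\to X_1$ in which $L$
is a wedge of suspensions and $\Cat(X_1)\le n$.
\end{lem}

\begin{proof}
We may assume that $X=U_1\cup\dots\cup U_{2n}$, where the $U_i$ are contractible
subcomplexes, and that the base point is a vertex. Adjoin to each $U_i$ a shortest
edge path from $U_i$ to the base point. This is an arc meeting $U_i$ in one
point, so $U_i$ remains contractible. Put $V_j=U_{2j-1}\cup U_{2j}$. Then $V_j$ is
the homotopy pushout of $*\leftarrow U_{2j-1}\cap U_{2j}\to*$, so
$$V_j\equiv\s(U_{2j-1}\cap U_{2j}).$$
Map $L=V_1\vee\dots\vee V_n$ to $X$ by the inclusions. Since the $V_j$ cover $X$,
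the mapping cone is the union of the $n$ contractible subcomplexes $CV_j$.
\end{proof}

\begin{thrm}\label{thrm:log}
Let $X$ be any space.
\begin{enumerate}
\item[\rm(a)] $\kl_\s(X)\le\lceil\log_2\Cat(X)\rceil$. Consequently
$$
\kl_\s(X)\le\lceil\log_2(\cl_\s(X)+1)\rceil,\qquad
\kl_\s(X)\le\lceil\log_2(\cat(X)+1)\rceil .
$$
\item[\rm(b)] $t_\s(X)\le\kit_\s(X)\le\min\{\kl_\s(X),\lceil\log_2\cat(X)\rceil\}$.
\end{enumerate}
\end{thrm}

\begin{proof}
If $\Cat(X)\le2^k$, then $k$ applications of Lemma~\ref{lem:half} lead to a space
of strong category $1$, which is contractible. With the facts recalled above, this
proves (a).

Suppose that $X=X_0\to X_m$ is null, and let $f_1,\dots,f_m\in Z_\s(X)$. We argue
as in \cite[Thm.~3.3]{AS}. If $f_i\cdots f_1$ extends to $g:X_i\to X$, then
$f_{i+1}g$ vanishes on $L_i$ and so extends over $X_{i+1}$. Hence $f_m\cdots f_1$
factors through $X\to X_m$ and is zero. Thus $t_\s\le\kit_\s$, and clearly
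$\kit_\s\le\kl_\s$.

Now choose $j:X\to X'$ and $r:X'\to X$ with $rj=\mathrm{id}$ and
$\Cat(X')=\cat(X)$. By (a), $X'$ can be made contractible in
$k=\lceil\log_2\cat(X)\rceil$ steps. Pushing these steps out along $r$ gives
cofiber sequences $L_i\to X_i\to X_{i+1}$ with $X_0=X$. If $p:X\to X_k$ is the
composite, then $pr$ factors through a contractible space, and so $p=prj=0$.
\end{proof}

\begin{cor}\label{cor:proj}
If $X$ is a real, complex or quaternionic projective $n$-space, or a product of
$n$ spheres, then $\kl_\s(X)=\lceil\log_2(n+1)\rceil$.
\end{cor}

\begin{proof}
Each of these spaces has $\cl_\s(X)\le n$ and a nonzero $n$-fold cup product in
reduced mod~$2$ cohomology. In a killing length decomposition, a product of two
classes on $X_i$ vanishes on $L_i$, and so comes from $X_{i+1}$. Therefore, as
noted in \cite[\S3]{AS}, all $2^k$-fold products vanish if $\kl_\s(X)\le k$. This
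gives the lower bound, and Theorem~\ref{thrm:log} gives the upper bound.
\end{proof}

\begin{rems}
(a) By Theorem~\ref{thrm:log}, $\kl_\s(X)\le\lceil\log_2\cat(X)\rceil$ if
$\cat(X)$ is not a power of $2$, and also if $\cat(X)=\Cat(X)$.

(b) Some hypothesis is needed in (a). If $X$ is simply-connected and
$\kl_\s(X)=1$, there is a homology equivalence $\s A\to X$. Then $A$ is connected,
and so $X\equiv\s A$. Berstein and Hilton \cite{BH} found a co-H-space
$S^3\cup e^7$ which is not a suspension. It has $\cat=2$ and $\kl_\s=2$.
\end{rems}

\section{Spaces of killing length two}

We now show that killing length gives no upper bound for category. Let
$\mathfrak w$ be the rational Lie algebra with basis $e_1,e_2,\dots$ and bracket
$[e_i,e_j]=(j-i)e_{i+j}$, and give $e_i$ weight $i$. Goncharova's theorem
\cite{Go} (see also \cite{Fu}) states that for each $q\ge1$ the Lie algebra
homology $H_q(\mathfrak w)$ is two-dimensional, with one generator in each of the
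weights $(3q^2\pm q)/2$. It is well known that these weights force cup products
to vanish. We use a similar count in a Quillen model. For Quillen and Sullivan
models we refer to \cite[\S\S21--24, 29]{FHT}.

\begin{thrm}\label{thrm:witt}
There are simply-connected complexes
$$
W_1=S^3\vee S^5,\qquad W_q=W_{q-1}\cup e^{3q^2}\cup e^{3q^2+2q},\qquad
W_\infty=\bigcup_qW_q
$$
such that, for $2\le q\le\infty$ and $\F=\Sph,\M$ or $\s$,
$$
\kl_\F(W_q)=2,\qquad\cl_\F(W_q)=q,\qquad\cat(W_q)=q+1 .
$$
\end{thrm}

\begin{proof}
Regard $\mathfrak w$ as a differential graded Lie algebra with $e_i$ in degree
$2i$ and zero differential. Construct its minimal model $(\LL(V),\partial)$ with
generators homogeneous in weight, so that $\partial$ preserves weight. The space
$V$ is the desuspension of the reduced homology of $\mathfrak w$. Thus
$V=\bigoplus_{q\ge1}V_q$, where $V_q$ has two generators, of weights
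$w=(3q^2\pm q)/2$ and degrees $2w+q-1$. Define the \emph{excess} of an element to
be its degree minus twice its weight. Then $V_q$ has excess $q-1$ and
$\partial V_q$ has excess $q-2$. In particular $\partial V_q\subseteq\LL(V_{<q})$.

We claim that $\partial V_q$ lies in the ideal generated by $V_1$. Consider a
bracket of excess $a=q-2$ whose entries are generators of excesses
$a_1,\dots,a_l\ge1$. Then $\sum a_i=a$, and twice the weight of the bracket is at
most
$$
\sum_i(3a_i^2+7a_i+4)\ \le\ 3a^2+11a\ <\ 3a^2+11a+10\ =\ 3q^2-q .
$$
So the bracket has smaller weight than either generator of $V_q$. This proves the
claim.

We construct inductively complexes $W_q$ with compatible Lie models
$\LL(V_{\le q})$, such that $W_q/W_1$ has the homotopy type of a wedge of spheres.
Given $W_{q-1}$, each generator $v$ of $V_q$ determines a class
$[\partial v]\in\pi_*(W_{q-1})\otimes\QQ$. The map $W_{q-1}\to W_{q-1}/W_1$ is
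modelled by dividing by the ideal generated by $V_1$, so it annihilates
$[\partial v]$. Hence some nonzero multiple of $[\partial v]$ is represented by a
map from a sphere to $W_{q-1}$ which is null-homotopic in $W_{q-1}/W_1$. Attach
two cells by these maps and rescale the generators. This completes the induction.
The homology of the simply-connected space $W_\infty/W_1$ is free and spherical,
so it too is a wedge of spheres.

Coning off $W_1$ and then $W_q/W_1$ gives $\kl_\F(W_q)\le2$, and the cell structure
gives $\cl_\F(W_q)\le q$. The minimal Sullivan model of $W_\infty$ is the cochain
algebra of $\mathfrak w$. In it, a generator of $H^{3j^2}(W_\infty;\QQ)$ is
represented by a cocycle of word length $j$. For $j\le q$ this class restricts to
a nonzero class of $W_q$, which is then represented by a cocycle of word length at
least $j$ in the minimal model of $W_q$. Toomer's lower bound for category
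\cite[\S29]{FHT} gives $\cat(W_q)\ge j+1$. Since $\cat\le\cl_\F+1$, the category
and the cone length are as stated.

Finally, suppose that $\kl_\F(W_q)=1$. There is then a homology equivalence
$L\to W_q$ with $L$ a wedge of members of $\F$. As $H_1(L)=0$, the space $L$ is a
simply-connected suspension. So $W_q\equiv L$, which contradicts $\cat(W_q)\ge3$.
\end{proof}

The next result shows that Theorem~\ref{thrm:log} is best possible in terms of
cone length or strong category. The use of products of spheres to make the
nilpotency large goes back to \cite[Prop.~6.5]{AMS}.

\begin{thrm}\label{thrm:realize}
If $k$ and $c$ are integers with $2\le k\le\lceil\log_2c\rceil$, then there is a
simply-connected finite complex $X$ with
$$
t_\s(X)=\kit_\s(X)=\kl_\s(X)=k,\qquad\cat(X)=\Cat(X)=\cl_\s(X)+1=c .
$$
\end{thrm}

\begin{proof}
For $1\le j\le k$ let $P_j$ be the product of $2^{k-j}$ copies of $S^{2^j}$, and
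put $X=W_{c-1}\vee P_1\vee\dots\vee P_k$. We have $\cl_\s(P_j)\le2^{k-1}\le c-1$,
so $\kl_\s(P_j)\le k$ by Theorem~\ref{thrm:log}. Taking wedges of decompositions
gives $\kl_\s(X)\le k$ and $\cl_\s(X)\le c-1$. Also $\cat(X)\ge c$, since $W_{c-1}$
is a retract of $X$.

The quotient map $S^a\times S^a\to S^{2a}$ is $\s$-trivial, because a map from a
suspension to a product deforms into the wedge. Products of these quotient maps
give $\s$-trivial maps $P_j\to P_{j+1}$, and hence elements
$X\to P_j\to P_{j+1}\to X$ of $Z_\s(X)$. The composite of these $k-1$ elements is
essential, since $P_1\to P_k=S^{2^k}$ has degree one. Thus $t_\s(X)\ge k$, and all
the equalities follow.
\end{proof}

\section{The collections $\Sph$ and $\M$}

For spheres and Moore spaces, the second inequality in \eqref{eq:AS} can be
improved by at most a constant factor. Christensen \cite{Ch} obtained stable lower
bounds from composites of Steenrod operations. We apply the same principle to an
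Adams operation.

\begin{prop}\label{prop:linear}
If $X$ is $\cp^n$ or an iterated suspension of it, $n\ge1$, then
$$n/9<\kl_\M(X)\le\kl_\Sph(X)\le\cl_\Sph(X)\le n .$$
\end{prop}

\begin{proof}
Only the first inequality needs proof, and we may assume $n\ge3$. The operation
$\psi^4$ is stable on $3$-local K-theory, so $T=\psi^4-1$ is a stable operation on
$\widetilde{KU}{}^*(-;\ZZ/3)$. It vanishes on spheres because $4\equiv1\pmod3$. In
each degree, the group of $S^j\cup_qe^{j+1}$ is either zero or is identified with
that of a sphere by the inclusion or the pinch map. So $T$ vanishes on all wedges
of members of $\M$. By exactness, $\kl_\M(X)\le m$ implies $T^m=0$ on $X$.

Now $KU^0(\cp^n;\ZZ/3)=(\ZZ/3)[x]/(x^{n+1})$, with $\psi^k(x)=(1+x)^k-1$. Choose
$j$ with $3^{j+1}\le n<3^{j+2}$ and write $4^{3^j}=1+3^{j+1}u$, where $u$ is prime
to $3$. Then
$$
T^{3^j}(x)=\psi^{4^{3^j}}(x)-x=(1+x)\bigl((1+x^{3^{j+1}})^u-1\bigr)\ne0 .
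$$
Therefore $\kl_\M(X)>3^j>n/9$.
\end{proof}

\section{Distinguishing $Z_\s$ from $Z_\M$ for Lie groups}

Throughout this section $Y=S^{4m}$ with $m\ge1$. We identify $\om S^{4m+1}$ with
the James construction $J=J(Y)$ \cite{Ja}, and write
$$
H:J\to J(Y\wedge Y)\equiv\om S^{8m+1},\qquad
H(y_1\cdots y_r)=\prod_{i<j}y_i\wedge y_j,
$$
for the James--Hopf invariant. Let $\gamma:S^{8m}\to SO(k)$ be a map which
represents the generator of $\pi_{8m}(SO)=\ZZ/2$. By Bott periodicity $\gamma\eta$
represents the generator of $\pi_{8m+1}(SO)=\ZZ/2$. Let $G=SO(n)$ with $n\ge3k$,
and put
$$\Theta=\om(\gamma\eta)\circ H:J\to\om G .$$
The map $\bigvee_r\s Y^r\to\s J$ has a right homotopy inverse, so a class in
$[J,\om G]$ is determined by its restrictions to the products $Y^r$. This way of
comparing maps is familiar from the work of F.~Cohen \cite{Co}. If
$\theta:Y\wedge Y\to\om G$ is adjoint to $\gamma\eta$, then $\Theta$ is
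characterized by
\begin{equation}\label{eq:theta}
\Theta|_{Y^r}=\sum_{i<j}\theta(y_i\wedge y_j)
\quad\text{in the abelian group }[Y^r,\om G].
\end{equation}

We shall prove that $\om^2\Theta=0$, and then construct a self-map $f$ of
$SO(4m+2)$ with $\om f=\Theta\circ\om\pi$, where $\pi$ is the projection to
$S^{4m+1}$. For the first step we exhibit $\Theta$ as a cup-one square. This is a
secondary form of the classical relation between twice the Hopf invariant and the
cup square; see Boardman and Steer \cite{BS}. The difficulty is that words in $J$
are arbitrarily long, while all homotopies must stay in one finite-dimensional
group.

\subsection{Reordering products}

For a unit vector $v\in\RR^3$ let $\iota_v:SO(k)\to G$ be the homomorphism given
by the action on $v\otimes\RR^k\subseteq\RR^3\otimes\RR^k\subseteq\RR^n$, with the
orthogonal complement fixed. Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$,
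and identify $SO(k)$ with its image under $\iota_{e_1}$. If $v\perp v'$, then the
images of $\iota_v$ and $\iota_{v'}$ commute.

For a finite set $S$, let $\Gamma(S)$ be the topological group of based maps
$SO(k)^S\to G$. An ordering $w$ of $S$ defines $\mu_w\in\Gamma(S)$, the product of
the coordinates $g_s$ in the order $w$. Suppose that $w'$ is obtained from $w$ by
transposing adjacent letters $s$ and $s'$. Choose a path $(v_t,v'_t)$ in
$S^2\times S^2$ from $(e_1,e_1)$ to an orthogonal pair. In $\mu_w$ replace the
factors $g_s$ and $g_{s'}$ by $\iota_{v_t}(g_s)$ and $\iota_{v'_t}(g_{s'})$. At the
end of the path these commute; interchange them and run the path backwards. We
call the resulting path from $\mu_w$ to $\mu_{w'}$ an \emph{exchange}. Its homotopy
class is independent of the choice, because $S^2\times S^2$ is simply-connected
and the space of orthogonal pairs is connected. A path in $\Gamma(S)$ is
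\emph{canonical} if it is homotopic, relative to its ends, to a succession of
exchanges.

The following lemma is proved in the manner of Mac Lane's coherence theorem.

\begin{lem}\label{lem:coh}
Any two canonical paths from $\mu_w$ to $\mu_{w'}$ are homotopic relative to their
ends. Setting some of the variables equal to $1$ takes canonical paths to
canonical paths.
\end{lem}

\begin{proof}
For the first statement it suffices to check the Coxeter relations of the
symmetric group. The reverse of an exchange is an exchange. Exchanges of disjoint
pairs affect different factors, so they commute up to homotopy. For the braid
relation, assign $e_1,e_2,e_3$ to the three letters involved and choose paths in
$S^2$ from $e_1$ to these vectors. Each of the six orderings $u$ then gives a path
$\rho_u$ from $\mu_u$ to one and the same point of $\Gamma(S)$. If $u$ and $u'$
differ by an adjacent transposition, then $\rho_u$ followed by the reverse of
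$\rho_{u'}$ is homotopic to the exchange, by shrinking the excursion of the third
letter. Hence the hexagon of exchanges is null-homotopic.

If one of the two variables in an exchange is set equal to $1$, the exchange
becomes a path followed by its reverse. This gives the second statement.
\end{proof}

Let $S_{r,s}=\{1,\dots,r\}\times\{1,\dots,s\}$, which we view as a matrix. The next
proof adapts Moore's argument that simplicial groups are Kan complexes.

\begin{lem}\label{lem:strict}
There are canonical paths $h_{r,s}$ in $\Gamma(S_{r,s})$, for $r,s\ge0$, from the
product taken row by row to the product taken column by column, with the following
property. Setting all the variables in a row equal to $1$ turns $h_{r,s}$ into
exactly $h_{r-1,s}$, and doing so in a column turns it into exactly $h_{r,s-1}$.
\end{lem}

\begin{proof}
If $rs=0$ the group is trivial. We proceed by induction on $r+s$. For each row or
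column $a$, let $\epsilon_a$ be the endomorphism of $\Gamma(S_{r,s})$ which
replaces the variables in $a$ by $1$. These are commuting idempotents. Let $h^a$ be
$h_{r-1,s}$ or $h_{r,s-1}$, regarded as a function of the variables outside $a$.
Then $\epsilon_ah^a=h^a$, and $\epsilon_ah^b=\epsilon_bh^a$ by induction.

Start with any canonical path $h$ with the required ends. For each $a$ in turn,
replace $h$ by the pointwise product
$$h'=h\cdot(\epsilon_ah)^{-1}\cdot h^a .$$
By Lemma~\ref{lem:coh}, $(\epsilon_ah)^{-1}\cdot h^a$ is a null-homotopic loop at
the identity, so $h'$ is canonical. Clearly $\epsilon_ah'=h^a$. If
$\epsilon_bh=h^b$ has already been arranged, then
$\epsilon_bh'=h^b\cdot(\epsilon_ah^b)^{-1}\cdot\epsilon_bh^a=h^b$. The last path
obtained is therefore the required $h_{r,s}$.
\end{proof}

\subsection{A relation for the James--Hopf invariant}

By a \emph{family of loops} on $X$ we mean a based map $\lambda$ from $X$ to the
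free loop space of $G$. Its \emph{normalization} $\lambda^0:X\to\om G$ is given by
$\lambda^0(x)(t)=\lambda(x)(t)\cdot\lambda(x)(0)^{-1}$. Homotopic families have
homotopic normalizations.

\begin{lem}\label{lem:self}
Let $\sigma$ be the family of loops on $S^{8m}$ whose value at $z$ is the exchange
of the two factors of $\gamma(z)\gamma(z)$. Then $\sigma$ is homotopic to a family
of loops in $SO(k)$, and $\sigma^0=\theta$.
\end{lem}

\begin{proof}
After a rotation of the loop parameter, $\sigma$ has the form
\begin{equation}\label{eq:sigma}
\sigma(z)(t)=\iota_{a_t}(\gamma(z))\,\iota_{b_t}(\gamma(z)),
\end{equation}
where $(a_t,b_t)$ is a path in $S^2\times S^2$ from $(e_2,e_1)$ to $(e_1,e_2)$. Up
to homotopy any such path may be used. We first rotate the $e_1e_2$-plane to reach
$(e_1,-e_2)$, and then move the second vector to $e_2$ along the half-circle
through $e_3$. Thus $a_t\perp b_t$ throughout.

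Let $D$ be the space of unordered pairs $\{(v,z),(v',z')\}$, where $v\perp v'$ are
unit vectors in $\RR^3$ and $z,z'\in S^{8m}$, and where an entry $(v,*)$ is
discarded. It is obtained from $S^2_+\wedge S^{8m}$ by attaching cells of dimension
at least $16m$. So the pair $(D,\{e_1\}\times S^{8m})$ is $(8m+1)$-connected. The
formula $\iota_v(\gamma(z))\iota_{v'}(\gamma(z'))$ extends $\gamma$ over $D$, and
\eqref{eq:sigma} factors through a map $S^1_+\wedge S^{8m}\to D$. This map
compresses into $S^{8m}$. Hence $\sigma$ is homotopic to the image under $\gamma$
of a family of loops in $S^{8m}$. This proves the first statement. It also shows
that $\sigma^0$ is adjoint to an element of
$\gamma_*\pi_{8m+1}(S^{8m})=\{0,\gamma\eta\}$.

It remains to see that $\sigma^0\ne0$. On the first part of our path
\eqref{eq:sigma} is constant. On the second part the line spanned by $b_t$ sweeps
out the M\"obius bundle $\xi$. So the class of $\sigma$ in
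$\widetilde{KO}{}^{-1}(S^1_+\wedge S^{8m})$ is $(1+\xi)\gamma$, and that of
$\sigma^0$ is $(\xi-1)\gamma$. As $\xi-1$ generates $\widetilde{KO}(S^1)$, this is
the nonzero element of $\pi_{8m+1}(SO)$.
\end{proof}

\begin{prop}\label{prop:key}
$\om^2\Theta=0$.
\end{prop}

\begin{proof}
Regard $Y\wedge Y$ as the one-point compactification of
$\RR^{4m}\oplus\RR^{4m}$. For $t\in\RR$ let $\tau_t$ be the rotation which fixes
the diagonal and multiplies the antidiagonal, identified with $\CC^{2m}$, by
$e^{\pi it}$. Then $\tau_1$ interchanges the two factors. The loop $\tau_t$,
$0\le t\le2$, is null-homotopic in $SO(8m)$, because $2m$ is even.

Define $N_0:J\wedge J\to G$ by
$$
N_0(y_1\cdots y_r,\ y'_1\cdots y'_s)=\prod_i\prod_j\gamma(y_i\wedge y'_j).
$$
By Lemma~\ref{lem:strict}, the paths $h_{r,s}$ respect the identifications in
$J\wedge J$. They give a homotopy from $N_0$ to
$\prod_j\prod_i\gamma(y_i\wedge y'_j)$. Follow this by
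$\prod_j\prod_i\gamma\tau_t(y_i\wedge y'_j)$, $0\le t\le1$. We obtain a homotopy
$N_t:J\wedge J\to G$ with $N_1(u,u')=N_0(u',u)$. Hence
$$\lambda(u)(t)=N_t(u,u)$$
is a family of loops on $J$. We show that $\om^2\lambda^0=0$ and that
$\lambda^0=\Theta$.

\medskip\noindent{\bf Step 1}\quad
Let $x:S^2\wedge A\to J$ be any map, and write $S^2=\CC\cup\{\infty\}$. For
$0\le\rho\le\infty$ consider
$$
(\zeta\wedge a,\ t)\longmapsto
N_t\bigl(x((\zeta+\rho e^{\pi it})\wedge a),\ x((\zeta-\rho e^{\pi it})\wedge a)\bigr).
$$
The values at $t=0$ and $t=1$ agree, so this is a family of loops. For $\rho=0$ it
is $\lambda x$. At least one of $\zeta\pm\rho e^{\pi it}$ has modulus at least
$\rho$, so it extends continuously to the trivial family at $\rho=\infty$. Thus
$\lambda^0x=0$. Taking $x$ to be the evaluation map $\s^2\om^2J\to J$ gives
$\om^2\lambda^0=0$.

\medskip\noindent{\bf Step 2}\quad
We next restrict $\lambda$ to $Y^r$. Let $g_t$ be the $r\times r$ matrix with
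entries $\gamma\tau_t(y_i\wedge y_j)$, so that $g_1$ is the transpose of $g_0$. For
an ordering $w$ of $S_{r,r}$, let $w^T$ be its image under transposition. Let
$\lambda_w$ be the family of loops which runs through a canonical path from
$\mu_w$ to $\mu_{w^T}$, evaluated at $g_0$, and then through $\mu_{w^T}(g_t)$. It
closes up because $\mu_{w^T}(g_1)=\mu_w(g_0)$. When $w$ is the ordering by rows,
$\lambda_w=\lambda|_{Y^r}$.

The homotopy class of $\lambda_w$ does not depend on $w$. To see this, let $p$ be
a canonical path from $\mu_w$ to $\mu_u$, and let $p^T$ be the transposed path.
Write $*$ for concatenation. Since $p^T(g_1)=p(g_0)$, the square $p^T(g_t)$ shows
that
$$\mu_{w^T}(g_t)*p(g_0)\ \simeq\ p^T(g_0)*\mu_{u^T}(g_t).$$
Together with Lemma~\ref{lem:coh}, this gives
$\lambda_w*p(g_0)\simeq p(g_0)*\lambda_u$, continuously on $Y^r$. So $\lambda_w$
and $\lambda_u$ are homotopic families.

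\medskip\noindent{\bf Step 3}\quad
Choose $w$ so that the diagonal entries come first and $(j,i)$ immediately follows
$(i,j)$ for all $i<j$. Then $\lambda_w$ is a pointwise product. The diagonal
entries contribute the constant loops $\gamma(y_i\wedge y_i)$, which may be
omitted because the diagonal $Y\to Y\wedge Y$ is null-homotopic. The pair $i<j$
contributes $\kappa_1(y_i\wedge y_j)$, where for $0\le b\le1$ the family
$\kappa_b$ on $Y\wedge Y$ is defined as follows. The loop $\kappa_b(z)$ first
exchanges the factors of $\gamma(z)\,\gamma(\tau_bz)$. It then runs through
$\gamma(\tau_sz)\,\gamma(\tau_{s'}z)$ as $(s,s')$ moves linearly from $(b,0)$ to
$(2,b)$.

Thus $\kappa_1$ is homotopic to $\kappa_0$, which is $\sigma$ followed by
$\gamma(\tau_sz)\gamma(z)$, $0\le s\le2$. The loop $\tau_s$ is null-homotopic, so
$\kappa_1$ is homotopic to $\sigma$. By Lemma~\ref{lem:self} we may replace it by a
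family $\kappa$ of loops in $SO(k)$ with $\kappa^0=\theta$. Writing
$z_{ij}=y_i\wedge y_j$, we find that $\lambda|_{Y^r}$ is homotopic to
$$
t\longmapsto\prod_{i<j}\kappa^0(z_{ij})(t)\cdot\kappa(z_{ij})(0).
$$
All these factors lie in $SO(k)$, so a canonical path moves the factors
$\kappa(z_{ij})(0)$ to the right-hand end. There they are removed by normalization.
Hence $\lambda^0|_{Y^r}=\sum_{i<j}\theta(z_{ij})$, and $\lambda^0=\Theta$ by
\eqref{eq:theta}.
\end{proof}

Although it vanishes after looping twice, $\Theta$ is detected by real K-theory,
even on $\om SU(2m+1)$. The decomposition of a self-conjugate class used in the
next proof is standard; compare Bousfield \cite{Bou}.

\begin{prop}\label{prop:essential}
If $\pi:SU(2m+1)\to S^{4m+1}$ is the projection, then $\Theta\circ\om\pi\ne0$.
\end{prop}

\begin{proof}
All K-groups in this proof are reduced. Put $X=\om SU(2m+1)$. The adjoint of
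$H\circ\om\pi$ gives a stable map $h:X\to S^{8m}$, and the class of
$\Theta\circ\om\pi$ in $KO^{-2}(X)$ is $h^*\theta$. Here $\theta$ generates
$KO^{-2}(S^{8m})=\ZZ/2$. It is enough to find $R\in KO_0(X)$ such that $h_*R$ is an
odd multiple of the generator of $KO_0(S^{8m})=\ZZ$, for then
$\langle h^*\theta,R\rangle=\langle\theta,h_*R\rangle\ne0$.

By \cite{Bott}, the homology of $X$ is free and lies in even degrees, so
$KU_{\rm odd}(X)=0$. The Pontryagin product on $KU_0(X)$ is commutative, since $X$
is a double loop space. The standard map $\cp^{2m}\to X$, followed by $\om\pi$, is
the pinch map onto $Y\subseteq J$. So some $B\in KU_0(X)$ maps to a generator $u$
of $KU_0(Y)$. The class $z=B\overline B$ satisfies $\overline z=z$. It maps to
$u^2\in KU_0(J)$, and therefore $h_*z$ generates $KU_0(S^{8m})$.

Now use Bott's exact sequence
$$
KO_{i-1}(X)\xrightarrow{\ \eta\ }KO_i(X)\xrightarrow{\ c\ }KU_i(X)
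\xrightarrow{\ r\beta^{-1}\ }KO_{i-2}(X),
$$
in which $c$ is complexification, $r$ is realification and $\beta$ is the Bott
class. We have $cr(\beta^{-1}z)=\beta^{-1}(z-\overline z)=0$, so $r(\beta^{-1}z)$
is divisible by $\eta$. Since $KU_{-3}(X)=0$, it has the form $\eta^2Q$ with
$Q\in KO_{-4}(X)$. But $\eta^2Q=r(\beta\,cQ)$, and exactness gives
$$z=cR+\beta^2cQ\quad\text{for some }R\in KO_0(X).$$
On $KO_{-4}(S^{8m})$ the map $c$ is multiplication by $2$. Hence $h_*R$ is odd.
\end{proof}

\subsection{The groups $\Spin(4m+2)$}

To obtain self-maps we need $\gamma$ to come from a small orthogonal group. The
question of how small this group can be was studied by Davis and Mahowald
\cite{DM}. We need only the following consequence of the work of Adams. Write
$M^j=S^j\cup_2e^{j+1}$.

\begin{lem}\label{lem:origin}
For each $m\ge2$ there is a map $\overline\gamma:M^{8m}\to SO(8)$ whose
restriction $\gamma$ to $S^{8m}$ represents the generator of $\pi_{8m}(SO)$.
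\end{lem}

\begin{proof}
Octonion multiplication gives a map $S^7\to SO(8)$ which generates $\pi_7(SO)$. By
\cite[Thm.~1.2]{Ad}, some element of the stable $9$-stem induces a nonzero map
$\pi_7(SO)\to\pi_{16}(SO)$. By \cite[Thm.~7.2]{To}, it desuspends to an element of
order $2$ in $\pi_{16}(S^7)$. This settles the case $m=2$.

Twice the identity of $M^{8m}$ is the composite
$M^{8m}\to S^{8m+1}\xrightarrow{\eta}S^{8m}\to M^{8m}$. So $[M^{8m},SO]=\ZZ/4$, and
the generators are the classes which are essential on $S^{8m}$. Adams
\cite[\S12]{Ad} constructed a stable map $M^{j+8}\to M^j$ inducing an isomorphism
in $KU$, and hence in $KO$. By the Freudenthal theorem it exists as a map of
spaces for $j\ge16$. Composing with it takes us from $m$ to $m+1$.
\end{proof}

\begin{thrm}\label{thrm:spin}
Let $n=4m+2$ with $m\ge6$. There is a map $f:\Spin(n)\to\Spin(n)$ with $\om f\ne0$
and $\om^3f=0$, and $f$ is $\M$-trivial. Thus
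$$Z_\s(\Spin(n))\subsetneq Z_\M(\Spin(n))\subseteq Z_\Sph(\Spin(n)).$$
\end{thrm}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:origin}. Since $n\ge24$, the results above apply
with $k=8$ and $G=SO(n)$. Let $\pi:G\to S^{4m+1}=\s Y$ be the projection, with
fiber $P=SO(4m+1)$. We first construct $f_0:G\to G$ with
$\om f_0=\Theta\circ\om\pi$.

Lift the quotient map $I\times Y\to\s Y$ to a map
$\ell:I\times Y\to U(2m+1)\subseteq G$ which equals $1$ on
$0\times Y\cup I\times*$. Put $\chi(y)=\ell(1,y)\in U(2m)$. Each element of $G-P$
is uniquely of the form $\ell(t,y)g$ with $g\in P$.

The Stiefel manifold $V=P/SO(4m-1)$ has the form $M^{4m-1}\cup e^{8m-1}$, with
bottom sphere $S=SO(4m)/SO(4m-1)$. It is stably parallelizable, so its top cell
splits off stably. After $4m+1$ suspensions the attaching map is in the stable
range, and so $\s Y\wedge V\equiv M^{8m}\vee S^{12m}$. Hence $\overline\gamma$
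gives a map $\phi:\s Y\wedge V\to G$ which restricts to $\gamma$ on
$\s Y\wedge S=S^{8m}$. Define
$$f_0(\ell(t,y)g)=\phi([t,y]\wedge[g]),\qquad f_0(P)=1 .$$
This is continuous because $I\times Y\times P\to G$ is a quotient map.

Let $E$ be the space of Moore paths in $G$ from $1$ to $P$. Then $\pi$ induces an
equivalence $E\to\om\s Y$, and $f_0$ induces a map $E\to\om G$ extending
$\om f_0$. For a word $y_1\cdots y_r$ put $g_j=\chi(y_j)\cdots\chi(y_1)$, with
$g_0=1$, and concatenate the paths $t\mapsto\ell(t,y_j)g_{j-1}$. We give the $j$th
path a duration equal to the distance from $y_j$ to the base point. This defines a
map $J\to E$ which covers the James equivalence. Therefore
$\om f_0=\Theta'\circ\om\pi$, where $\Theta'$ is the composite $J\to E\to\om G$.
Since $g_j\in SO(4m)$, there are maps $a_j:Y^j\to S$ given by
$a_j(y_1,\dots,y_j)=[g_j]$. The restriction $\Theta'|_{Y^r}$ is the sum over $j$ of
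the loops
\begin{equation}\label{eq:hol}
t\longmapsto\gamma\bigl([t,y_j]\wedge a_{j-1}(y_1,\dots,y_{j-1})\bigr).
\end{equation}

The map $a_1:S^{4m}\to S^{4m-1}$ attaches the $(4m+1)$-cell of $U(2m+1)/U(2m-1)$.
The $(4m+1)$-skeleton of this space is $\s(\cp^{2m}/\cp^{2m-2})$, on which
$\mathrm{Sq}^2\ne0$. So $a_1=\eta$. Let $\alpha:Y\times S\to S$ be the action
$\alpha(y,s)=\chi(y)s$. Its Hopf construction is the image of
$\chi\in\pi_{4m}(SO(4m))$ under the $J$-homomorphism. This vanishes after two
suspensions, because $\ell$ is a null-homotopy of $\chi$ in $SO(4m+2)$. The
splitting of a suspended product therefore gives
$$\s^3\alpha=\s^3(\eta\circ\pr_1)+\s^3\pr_2 .$$
As $a_j=\alpha(y_j,a_{j-1})$, induction yields
$\s^3a_j=\sum_{i\le j}\s^3(\eta\circ\pr_i)$. The adjoint of \eqref{eq:hol} is
$\gamma\circ\s^{4m+1}a_{j-1}$, so the class of \eqref{eq:hol} is
$\sum_{i<j}\theta(y_i\wedge y_j)$, the sum being over $i$. Signs do not matter,
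since $\theta$ has order $2$. By \eqref{eq:theta}, $\Theta'=\Theta$.

Now $f_0$ factors through the $(8m-1)$-connected space $\s Y\wedge V$. Lift $\phi$
to $\Spin(n)$ and precompose with the covering map to obtain a self-map $f$ of
$\Spin(n)$. The covering identifies $\om\Spin(n)$ with a component of $\om G$, and
the inclusion of $SU(2m+1)$ in $G$ lifts to $\Spin(n)$. Hence $\om f\ne0$ by
Proposition~\ref{prop:essential}, and $\om^3f=0$ by Proposition~\ref{prop:key}.

A member of $\M$ is either a triple suspension or has dimension at most $4$. In the
first case $f$ annihilates all maps from it because $\om^3f=0$. In the second case
it does so by the connectivity of $\s Y\wedge V$. Thus $f$ lies in
$Z_\M(\Spin(n))$ but not in $Z_\s(\Spin(n))$.
\end{proof}

As Arkowitz and Strom point out in their Problem~6, such an example has a
consequence for self-equivalences.

\begin{cor}
For $m\ge6$, the group $\Spin(4m+2)$ has a self-homotopy equivalence which induces
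the identity on all homotopy groups, but whose loop map is not homotopic to the
identity.
\end{cor}

\begin{proof}
The map $g\mapsto g\,f(g)$ induces $\mathrm{id}+f_*=\mathrm{id}$ on homotopy
groups, and its loop map is $\mathrm{id}+\om f\ne\mathrm{id}$.
\end{proof}

\section{Problems}

We close with three questions which our methods do not settle.

\begin{enumerate}
\item If $\cat(X)=2^k$ with $k\ge2$, is $\kl_\s(X)\le k$?
Theorem~\ref{thrm:log} gives $\kl_\s(X)\le k+1$ and $\kit_\s(X)\le k$. For $k=1$
the answer is no.
\item The groups in Theorem~\ref{thrm:spin} have $2$-torsion in homology. Is
$Z_\s=Z_\Sph$ for $SU(n)$ and $Sp(n)$? This is part of Problem~2 of \cite{AS}.
\item By Proposition~\ref{prop:linear}, $\kl_\M$ is unbounded on finite
suspensions. Is the same true of $t_\M$ or $t_\Sph$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ad} J.\,F. Adams, \emph{On the groups $J(X)$, IV}, Topology 5 (1966)
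21--71.

\bibitem{AMS} M. Arkowitz, K. Maruyama, D. Stanley, \emph{The semigroup of
self-homotopy classes which induce zero on homotopy groups}, Kyushu J. Math. 56
(2002) 89--107.

\bibitem{ASS1} M. Arkowitz, D. Stanley, J. Strom, \emph{The $\mathcal A$-category
and $\mathcal A$-cone length of a map}, Contemp. Math. 316 (2002) 15--33.

\bibitem{ASS2} M. Arkowitz, D. Stanley, J. Strom, \emph{The cone length and
category of maps: pushouts, products and fibrations}, arXiv:math/0406037.

\bibitem{AS} M. Arkowitz, J. Strom, \emph{Homotopy classes that are trivial mod
$\F$}, Algebr. Geom. Topol. 1 (2001) 381--409.

\bibitem{BH} I. Berstein, P.\,J. Hilton, \emph{Category and generalized Hopf
invariants}, Illinois J. Math. 4 (1960) 437--451.

\bibitem{BS} J.\,M. Boardman, B. Steer, \emph{On Hopf invariants}, Comment. Math.
Helv. 42 (1967) 180--221.

\bibitem{Bott} R. Bott, \emph{The space of loops on a Lie group}, Michigan Math.
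J. 5 (1958) 35--61.

\bibitem{Bou} A.\,K. Bousfield, \emph{A classification of $K$-local spectra},
J. Pure Appl. Algebra 66 (1990) 121--163.

\bibitem{Ch} J.\,D. Christensen, \emph{Ideals in triangulated categories:
phantoms, ghosts and skeleta}, Adv. Math. 136 (1998) 284--339.

\bibitem{Co} F.\,R. Cohen, \emph{A course in some aspects of classical homotopy
theory}, Lecture Notes in Math. 1286, Springer (1987) 1--92.

\bibitem{DM} D.\,M. Davis, M. Mahowald, \emph{The $SO(n)$-of-origin}, Forum Math.
1 (1989) 239--250.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational Homotopy
Theory}, Graduate Texts in Math. 205, Springer (2001).

\bibitem{Fu} D.\,B. Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau (1986).

\bibitem{Ga} T. Ganea, \emph{Lusternik--Schnirelmann category and strong
category}, Illinois J. Math. 11 (1967) 417--427.

\bibitem{Go} L.\,V. Goncharova, \emph{The cohomologies of Lie algebras of formal
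vector fields on the line}, Funct. Anal. Appl. 7 (1973) 91--97 and 194--203.

\bibitem{Ja} I.\,M. James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955)
170--197.

\bibitem{Ma} K. Maruyama, \emph{Determination of the multiplicative nilpotency of
self-homotopy sets}, Geom. Topol. Monogr. 10 (2007) 281--292.

\bibitem{Ta} F. Takens, \emph{The Lusternik--Schnirelman categories of a product
space}, Compositio Math. 22 (1970) 175--180.

\bibitem{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres},
Ann. of Math. Studies 49, Princeton Univ. Press (1962).

\end{thebibliography}

\end{document}
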